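\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\DeclareMathOperator{\tr}{tr}
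\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Numerically trivial automorphism groups of elliptic surfaces]{The classification of numerically trivial automorphism groups of properly elliptic surfaces with $\chi(S)>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a minimal surface of Kodaira dimension $1$ with $\chi(S)>0$. We determine exactly which groups occur as the group $\Aut_\QQ(S)$ of numerically trivial automorphisms, for each value of the invariants $q$, $p_g$ and $P_2$.

For $p_g>0$ we give a formula for $\Aut_\QQ(S)$ and show that every $2$-generated finite abelian group occurs. The linear bound of Catanese, Liu and Sch\"utt for its order is replaced by $(1+o(1))(4\pi^2q)^{2/3}$, where exponent and constant are optimal.

For $p_g=0$ and $s=P_2+1$, the maximal order is $3s$ if $s$ is odd and $\max(2s,9)$ if $s$ is even. We also answer the two questions of these authors on the isotrivial case.
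\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An automorphism of a compact complex manifold $X$ is {\bf numerically trivial} if it induces the identity on $H^*(X,\QQ)$. Such automorphisms form a group $\Aut_\QQ(X)$. We study this group for a properly elliptic surface $S$, that is, a minimal compact complex surface of Kodaira dimension $1$, assuming that $\chi(S):=\chi(\sO_S)$ is positive. Then $S$ is K\"ahler and has no vector fields, so $\Aut_\QQ(S)$ is finite by \cite{Lie78}, \cite{Fuj78}.

Contrary to statements in \cite{Pe80} and \cite{Cai09}, Catanese, Liu and Sch\"utt \cite{CLS24} discovered that this group can be arbitrarily large when $p_g(S)>0$. For algebraic $S$ with $p_g(S)>0$ they proved the following.
\begin{enumerate}
\item[(i)] $\Aut_\QQ(S)$ embeds in the group of torsion sections of the Jacobian, so it has the form $\ZZ/M\oplus\ZZ/N$ with $M\mid N$.
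\item[(ii)] Each group of this form is contained in some $\Aut_\QQ(S)$, and equality can be achieved when $N/M$ is square free.
\item[(iii)] $|\Aut_\QQ(S)|\le 12\pi^2(q(S)+2)$.
\end{enumerate}
Catanese and Sch\"utt \cite{CS26} extended (i) and (iii) to non-algebraic surfaces. For $p_g(S)=0$, \cite[Theorem 1.3]{CLS24} gives the bound $9$ in the non-isotrivial case and the bound $3s$ in the isotrivial case, $s$ being the number of multiple fibres. That theorem is followed by two questions. Can $3s$ be replaced by $2s$ when $3\nmid s$? Does the order $3s$ force the Jacobian to be the surface $X_{22}$ of \cite{MP86}, with singular fibres $\II$ and $\II^*$?

The purpose of this article is to solve the underlying problem: to list all groups $\Aut_\QQ(S)$ which occur for given numerical invariants of $S$. The optimal bounds and the answers to both questions follow from the list.

\subsection{Main ideas and tools}

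Let $f\colon S\to B$ be the elliptic fibration, $J=J(S)$ its Jacobian, and $T=\MW(J)_\tor$ the group of torsion sections. Each $P\in T$ acts on $S$ by a translation $t_P$. For $v\in B$, let $m_v\geq 1$ be the multiplicity of the fibre of $S$ over $v$, and let
\[
\rho_v\colon T\longrightarrow\Phi_v
\]
be the specialization map to the group of simple components of the fibre $J_v$. The central object is the group
\begin{equation}\label{eq:A}
A(S):=\{P\in T \mid m_v\,\rho_v(P)=0 \text{ for all } v\in B\}.
\end{equation}
A local computation shows that it consists exactly of the numerically trivial translations.

The examples of \cite{CLS24} with $p_g>0$ arise by twisting $J$ with its own torsion sections, which requires a splitting condition. We prescribe the multiplicities freely instead, by Ogg--Shafarevich theory. As in \cite{CLS24}, we then map $B$ to a modular curve. Using the curve attached to the whole group, and keeping track of its cusps, we turn the classification into a Hurwitz existence problem whose solution is known.

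When $p_g=0$ one must also decide which automorphisms of the rational surface $J$ have a numerically trivial lift to $S$. For the Jacobians responsible for the unbounded groups, we compute the obstruction as a sum of local invariants (Theorem \ref{thm:special}). The other Jacobians are handled by the Lefschetz formula.

\subsection{Main results for positive geometric genus}

\begin{thm}[The group for positive geometric genus]\label{thm:group}
\
\begin{enumerate}
\item[(i)] If $p_g(S)>0$, then $\Aut_\QQ(S)=\{t_P\mid P\in A(S)\}$.
\item[(ii)] Let $J$ be a semistable jacobian elliptic surface with $\chi(J)>0$ and $p_g(J)>0$. Then every subgroup of $\MW(J)_\tor$ equals $\Aut_\QQ(S)$ for some algebraic properly elliptic surface $S$ with Jacobian $J$. In particular, every $2$-generated finite abelian group is isomorphic to some $\Aut_\QQ(S)$.
\end{enumerate}
\end{thm}

The triples $(q,\chi,s)$ and $(q,p_g,P_2)$ determine each other, since
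\begin{equation}\label{eq:invariants}
p_g=\chi+q-1,\qquad P_2=3(q-1)+2\chi+s .
\end{equation}
To state the classification, we attach three integers $\nu,g,c$ to each nontrivial group $G=\ZZ/M\oplus\ZZ/N$ with $M\mid N$. If $|G|\geq5$, put
\begin{equation}\label{eq:nu}
\nu=\frac{MN^2}{2}\prod_{p\mid N}\Bigl(1-\frac1{p^2}\Bigr),\qquad
h=\frac{\nu}{N}\prod_{p^a\,\|\,N/M}\Bigl(1+a\,\frac{p-1}{p+1}\Bigr),
\end{equation}
\begin{equation}\label{eq:gc}
g=1+\frac{\nu}{12}-\frac h2,\qquad
c=\begin{cases} h & \text{if } M>1,\\ h-\varphi(N)/2 & \text{if } M=1,\end{cases}
\end{equation}
where $p$ runs over primes and $\varphi$ is Euler's function. For the four smaller groups put
\[
\begin{array}{c||c|c|c|c}
G & \ZZ/2 & \ZZ/3 & \ZZ/4 & (\ZZ/2)^2\\ \hline
(\nu,g,c) & (3,0,1) & (4,0,1) & (6,0,2) & (6,0,3)
\end{array}
\]

\begin{thm}[Classification for positive geometric genus]\label{thm:list}
Let $G$ be as above, and let $q\geq0$, $\chi\geq1$, $s\geq0$ be integers with $q+\chi\geq2$. There is a properly elliptic surface $S$ with these invariants and with $\Aut_\QQ(S)\cong G$ if and only if the following hold:
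\begin{enumerate}
\item[(a)] $d:=12\chi/\nu$ is an integer;
\item[(b)] $R:=2q-2-d(2g-2)$ is non-negative, and $R=0$ if $d=1$;
\item[(c)] $s\geq\max(c,\,dc-R)$.
\end{enumerate}
In this case $S$ can be chosen algebraic.
\end{thm}

\begin{thm}[Optimal bounds for positive geometric genus]\label{thm:bounds}
Suppose that $p_g(S)>0$ and $n:=|\Aut_\QQ(S)|>1$.
\begin{enumerate}
\item[(i)] If $q\geq1$, then
\[
n^{3/2}-6n\le 4\pi^2(q-1).
\]
If $q=0$, then $n\le25$, and this value is attained.
\item[(ii)] In terms of the other invariants,
\[
n^{3/2}<4\pi^2\chi,\quad n^{3/2}-3n<2\pi^2p_g,\quad n^{3/2}-4n<\tfrac45\pi^2P_2,\quad n<\tfrac13\pi^2 s .
\]
\end{enumerate}
There is a sequence of surfaces with $n\to\infty$ along which, in each of the five displayed inequalities, the ratio of the two sides tends to $1$.
\end{thm}

For the torsion group $T$ itself, a bound with exponent $2/3$ in the genus is due to Hindry and Silverman \cite{HS88}; see also \cite{CP80}, \cite{MP89}. The sharpness for $\Aut_\QQ(S)$ and the bound in terms of $s$ come from Theorem \ref{thm:list}.

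\subsection{Main results for geometric genus zero}

If $p_g(S)=0$, then $q=0$, $\chi=1$ and $s=P_2+1\geq2$.

\begin{thm}[Classification for geometric genus zero]\label{thm:list0}
Let $s\geq2$. There is a properly elliptic surface $S$ with $p_g=q=0$, with $s$ multiple fibres and with $\Aut_\QQ(S)\cong G$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $G=\ZZ/n$, where $n\mid 2s$;
\item[(b)] $G=\ZZ/n$, where $n\mid 3s$, and $n\neq3s$ if $s$ is even;
\item[(c)] $G=\ZZ/9$ and $s\equiv2\pmod3$;
\item[(d)] $G=\ZZ/4$ or $\ZZ/5$; or $G=\ZZ/6$ and $s\geq3$; or $G$ is one of $(\ZZ/2)^2$, $\ZZ/2\oplus\ZZ/4$, $(\ZZ/3)^2$ and $s\geq4$.
\end{enumerate}
\end{thm}

\begin{thm}[Optimal bounds for geometric genus zero]\label{thm:bounds0}
Consider the properly elliptic surfaces $S$ with $p_g=q=0$ and $s$ multiple fibres.
\begin{enumerate}
\item[(i)] The maximum of $|\Aut_\QQ(S)|$ is $3s$ for odd $s$, and $\max(2s,9)$ for even $s$.
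\item[(ii)] If $s$ is even and $f$ is isotrivial, then $|\Aut_\QQ(S)|\le2s$.
\item[(iii)] If $|\Aut_\QQ(S)|=3s$, then $s$ is odd and $J(S)=X_{22}$.
\end{enumerate}
\end{thm}

Thus the first question of \cite{CLS24} has a negative answer, already for $s=5$, and the second has a positive answer.

\begin{remark}
These results correct two assertions of \cite[Theorem 1.3]{CLS24}. First, the order $3s$ is not attained when $6\mid s$. Second, in the non-isotrivial case the order $9$ does not force the group to be $(\ZZ/3)^2$: Proposition \ref{prop:nine} gives explicit surfaces with group $\ZZ/9$. Our proofs do not use the results of \cite{CLS24} for $p_g=0$.
\end{remark}

\subsection{Organization of the paper}

Section \ref{s:prel} collects standard facts and a criterion for numerical triviality. Theorem \ref{thm:group} is proved in Section \ref{s:transl}, and Theorems \ref{thm:list} and \ref{thm:bounds} in Section \ref{s:modular}. Rational Jacobians with two singular fibres are treated in Section \ref{s:special}, the remaining ones in Section \ref{s:other}. Section \ref{s:zero} combines these to prove Theorems \ref{thm:list0} and \ref{thm:bounds0}.

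\begin{convention}
All elliptic fibrations are relatively minimal and have $\chi>0$. A fibration is \emph{jacobian} if it has a zero section, and such a fibration is \emph{semistable} if it has no additive fibre. The group of $n$-th roots of unity is $\mu_n$.
\end{convention}

\section{Notation and preliminaries}\label{s:prel}

\subsection{Jacobians and multiple fibres}

We refer to \cite{BHPV}, \cite{SS19} for the basic theory, and to \cite[Chapter I]{FM94}, \cite[Section 2]{CS26} for the Jacobian of a non-algebraic surface. The surfaces $S$ and $J$ have the same $\chi$ and the same irregularity $q=g(B)$, and $12\chi=\sum_v e(J_v)$. A fibre of type ${}_m\I_k$ of $S$ corresponds to a fibre of type $\I_k$ of $J$. Additive fibres are never multiple. Near a non-multiple fibre, the choice of a local section identifies $S$ with $J$.

By the canonical bundle formula, $S$ is properly elliptic if and only if
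\begin{equation}\label{eq:kappa}
2q-2+\chi+\sum_v\Bigl(1-\frac1{m_v}\Bigr)>0 .
\end{equation}
Together with Riemann--Roch on $B$, the same formula gives \eqref{eq:invariants}. If $p_g(S)=0$, then $S$ is projective and $J$ is rational.

We use two properties of a nonzero torsion section $P$ (see \cite[Chapter 6]{SS19}). First, $\rho_v(P)\neq0$ at each additive fibre, so $A(S)=0$ as soon as there is such a fibre. Second, if $J$ is semistable and $P$ meets component number $i_v$ of the fibre of type $\I_{k_v}$, then the height formula reads
\begin{equation}\label{eq:height}
\sum_v \frac{i_v(k_v-i_v)}{k_v}=2\chi .
\end{equation}

\begin{fact}[{Ogg--Shafarevich theory; \cite{Ogg62}, \cite{Sha61}, \cite[Chapter V, \S4]{CD89}}]\label{fact:OS}
Let $J\to B$ be jacobian with $\chi>0$. An algebraic elliptic surface $S$ which is a torsor under $J$ has local invariants $\xi_v\in H_1(J_v,\QQ/\ZZ)$, almost all zero, and $m_v$ is the order of $\xi_v$. The group $H_1(J_v,\QQ/\ZZ)$ is $(J_v)_\tor$, $\QQ/\ZZ$ or $0$ for $J_v$ smooth, multiplicative or additive respectively. Every finitely supported family $(\xi_v)$ comes from a torsor, and this torsor is unique if $J$ is rational.
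\end{fact}

\subsection{A criterion for numerical triviality}

The sheaf $\sH=R^1f_*\QQ$ is the direct image of its restriction to the set of regular values of $f$. Hence it is the same for $S$ and for $J$. Since $\chi>0$, we have $H^0(B,\sH)=H^2(B,\sH)=0$. Put $V=H^1(B,\sH)$. If $J$ has $n_a$ additive and $n_m$ multiplicative fibres, the Euler characteristic of $\sH$ gives
\begin{equation}\label{eq:V}
\dim V=4q-4+2n_a+n_m .
\end{equation}

\begin{lem}\label{lem:crit}
An automorphism $\psi$ of finite order which preserves the fibration is numerically trivial if and only if it acts trivially on $H^1(B,\QQ)$ and on $V$, and preserves each component of each reducible fibre.
\end{lem}

\begin{proof}
The Leray spectral sequence degenerates. It gives $H^1(S,\QQ)=H^1(B,\QQ)$, and $H^3(S,\QQ)$ is dual to this space. It also filters $H^2(S,\QQ)$, with quotients $H^2(B,\QQ)$, $V$ and $H^0(B,R^2f_*\QQ)$. The action on the first quotient is trivial. The action on the last is trivial exactly when the components of the reducible fibres are preserved. Finally, a unipotent linear map of finite order is the identity.
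\end{proof}

\subsection{The covering of a fibre of type ${}_m\I_k$}\label{ss:local}

Let the fibre over $v$ have type ${}_m\I_k$ with $k\geq1$, and let $t$ be a coordinate on a small disc $\Delta$ around $v$. Let $S'$ be the normalization of the pull-back of $f^{-1}(\Delta)$ under $t=u^m$. Then $S'\to f^{-1}(\Delta)$ is an \'etale cyclic covering of degree $m$, and the central fibre of $S'$ is reduced of type $\I_{mk}$. The deck group acts on this cycle as the group of rotations by multiples of $k$ (see \cite[III.9, V.10]{BHPV}). As $S'$ has a section, it is the relatively minimal model of the pull-back of $J$.

\section{Numerically trivial translations -- Proof of Theorem \ref{thm:group}}\label{s:transl}

\subsection{Translations and linear parts}

\begin{lem}\label{lem:transl}
For $P\in T$, the translation $t_P$ is numerically trivial on $S$ if and only if $P\in A(S)$.
\end{lem}

\begin{proof}
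The map $t_P$ acts trivially on $B$ and on $\sH$. By Lemma \ref{lem:crit}, it suffices to show that it preserves all components over $v$ exactly when $m_v\rho_v(P)=0$. This is clear if $m_v=1$.

For a fibre of type ${}_m\I_k$ with $k\geq1$, write the nearby fibres of $J$ as $\CC^*/t^{k\ZZ}$. The section $P$ is given by a meromorphic function of $t$, whose order $i$ represents $\rho_v(P)\in\ZZ/k$. Its order in $u$ is $mi$. Thus $t_P$ rotates the cycle $\I_{mk}$ of $S'$ by $mi$ steps. It therefore rotates the cycle $\I_k$ of $S$ by $mi$ steps modulo $k$.
\end{proof}

Now let $S$ be properly elliptic. An automorphism $\psi$ of $S$ preserves $f$ and induces an automorphism $\bar\psi$ of $J$ preserving the zero section. We call $\bar\psi$ the \emph{linear part} of $\psi$. It acts on $B$ and on $\sH$ as $\psi$ does. If $\psi$ has finite order and $\bar\psi=1$, then $\psi$ is the translation by a torsion section.

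\begin{lem}[{cf.\ \cite[Theorem 3.3]{DM22}}]\label{lem:sequence}
Taking linear parts gives an exact sequence
\[
0\longrightarrow A(S)\longrightarrow\Aut_\QQ(S)\longrightarrow\Aut_\QQ(J).
\]
\end{lem}

\begin{proof}
The kernel is given by Lemma \ref{lem:transl}. By Lemma \ref{lem:crit}, it remains to check that, for $\psi\in\Aut_\QQ(S)$, the map $\bar\psi$ preserves the components of each reducible fibre $J_v$. It preserves the identity component, which settles type $\I_2$. For type $\I_k$ with $k\geq3$, the map $\psi$ acts trivially on the stalk $\sH_v$, so $\bar\psi$ does not reverse the cycle.

Near an additive fibre, identify $S$ with $J$. Then $\psi$ is the composition of $\bar\psi$ with the translation by a local section. This section meets the identity component, because $\psi$ preserves that component. So the translation preserves all components, and hence so does $\bar\psi$.
\end{proof}

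\subsection{Proof of Theorem \ref{thm:group} (i)}

We must show that $\bar\psi=1$ for $\psi\in\Aut_\QQ(S)$. This is known from \cite{CLS24}, \cite{CS26}, and we recall the argument.

First, $\bar\psi$ acts trivially on $B$. For $q\geq2$ this holds because it acts trivially on $H^1(B,\QQ)$. For $q=1$ it acts on $B$ by a translation, which has a fixed point since the Lefschetz number $e(J)$ is nonzero. For $q=0$ and $\chi\geq3$, the canonical system embeds $B$. For $q=0$ and $\chi=2$, the surface $J$ is a K3 surface, so $\Aut_\QQ(J)$ is trivial.

Hence $\bar\psi$ acts on the fibres through a root of unity, and it multiplies all holomorphic $2$-forms by this root. As $p_g>0$, we get $\bar\psi=1$. \qed

\subsection{Subgroups of $T$ are cut out by multiplicities}\label{ss:cusps}

Let $J$ be semistable, so that its $j$-invariant is not constant. Let $\Lambda$ be the first homology group of a smooth fibre, with intersection form $\langle\ ,\ \rangle$. Then $T$ is the group of monodromy invariants in $\Lambda\otimes\QQ/\ZZ$. At a fibre of type $\I_k$, identify $\Phi_v$ with $\frac1k\ZZ/\ZZ$. The uniformization $\CC^*/t^{k\ZZ}$ shows that
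\begin{equation}\label{eq:rho}
\rho_v(P)=\pm\langle\delta_v,P\rangle,
\end{equation}
where the primitive vector $\delta_v\in\Lambda$ is the vanishing cycle.

By the elementary divisor theorem, any finite subgroup $G\subset\Lambda\otimes\QQ/\ZZ$ takes the form
\begin{equation}\label{eq:standard}
G=\tfrac1M\ZZ/\ZZ\oplus\tfrac1N\ZZ/\ZZ,\qquad M\mid N,
\end{equation}
in a suitable oriented basis of $\Lambda$. Let $\Gamma_G\subset\SL_2(\ZZ)$ be its pointwise stabilizer, and $X_G$ the associated compact modular curve. The cusps of $X_G$ are the $\pm\Gamma_G$-orbits $[\delta]$ of primitive vectors. If $G\subset T$, the period map induces a finite morphism
\[
\beta_G\colon B\longrightarrow X_G
\]
through which $j$ factors. The points above the cusps are the points $v$ with $J_v$ singular, and for these $\beta_G(v)=[\delta_v]$.

\begin{lem}\label{lem:cut}
Let $J$ be semistable and $G\subset T$ a subgroup. If $m_v=|\rho_v(G)|$ whenever $J_v$ is singular, then $A(S)=G$.
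\end{lem}

\begin{proof}
Clearly $G\subset A(S)$. Choose a basis as in \eqref{eq:standard}. Each of the two coordinate functions has the form $\langle\delta,\cdot\rangle$ with $\delta$ primitive. Since $\beta_T$ is surjective, \eqref{eq:rho} provides points $v_1,v_2$ such that $\rho_{v_i}$ is, up to sign, the $i$-th coordinate on all of $T$. Then $m_{v_1}=M$ and $m_{v_2}=N$. So every $(x,y)\in A(S)$ satisfies $Mx=Ny=0$, and lies in $G$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:group} (ii)}

By Fact \ref{fact:OS} there is an algebraic torsor $S$ with the multiplicities of Lemma \ref{lem:cut} and with one further multiple fibre of smooth support. It is properly elliptic by \eqref{eq:kappa}, and $\Aut_\QQ(S)=G$ by part (i). For the last assertion, take for $J$ the elliptic modular surface of a sufficiently divisible level \cite{Shi72}. \qed

\section{Modular curves -- Proof of Theorems \ref{thm:list}, \ref{thm:bounds}}\label{s:modular}

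\subsection{The meaning of $\nu$, $g$ and $c$}

Let $G\neq0$ be as in \eqref{eq:standard}. Call a cusp $[\delta]$ of $X_G$ \emph{essential} if $\langle\delta,G\rangle\neq0$.

\begin{lem}\label{lem:modular}
The map $j\colon X_G\to\PP^1$ has degree $\nu$, the curve $X_G$ has genus $g$, and it has $c$ essential cusps. If $|G|\geq5$, then $X_G$ carries a semistable elliptic modular surface whose Mordell--Weil group contains $G$.
\end{lem}

\begin{proof}
For $|G|\le4$ the groups are $\Gamma_1(2),\Gamma_1(3),\Gamma_1(4),\Gamma(2)$. They have genus $0$, index $3,4,6,6$ in $\PSL_2(\ZZ)$, and $2,2,3,3$ cusps. Exactly one cusp is inessential in each of the first three cases, and none in the last.

Let $|G|\geq5$. If $\gamma\in\Gamma_G$ has trace different from $2$, then $|G|\le|\det(\gamma-1)|=|2-\tr\gamma|$. So $\Gamma_G$ has no elements of trace $-2,-1,0$ or $1$. In other words, it does not contain $-1$, and it has neither elliptic points nor irregular cusps. The modular surface of \cite{Shi72} therefore exists and is semistable. As $\Gamma_G$ has index $M$ in $\Gamma_1(N)$, its index in $\PSL_2(\ZZ)$ is $\nu$.

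The width of the cusp $[\delta]$ is the least $w>0$ such that $x\mapsto x+w\langle\delta,x\rangle\delta$ fixes $G$. Hence it is $w(\delta)=|\langle\delta,G\rangle|$. A cusp of width $w$ accounts for $w$ of the $\nu$ cosets of $\Gamma_G$ in $\PSL_2(\ZZ)$. So the number of cusps is $\nu$ times the mean of $1/w(\delta)$ over the primitive vectors modulo $N$.

This mean is a product over the primes $p\mid N$. Write $\langle\delta,(x,y)\rangle=\delta_1x+\delta_2y$, and let $p^a$ be the exact power of $p$ in $N/M$. As $\delta$ is primitive, the $p$-part of $N/w(\delta)$ is $\gcd(\delta_2,p^a)$. For $1\le i\le a$, the proportion of primitive vectors with $p^i\mid\delta_2$ is $1/((p+1)p^{i-1})$. So the mean of this $p$-part is
\[
1+\sum_{i=1}^a\frac{p^i-p^{i-1}}{(p+1)p^{i-1}}=1+a\,\frac{p-1}{p+1}.
\]
Thus there are $h$ cusps, and the Hurwitz formula gives the genus $g$. Finally, a cusp is inessential exactly when $M=1$ and $N\mid\delta_2$. Such cusps have width $1$, and the same count shows that there are $\varphi(N)/2$ of them.
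\end{proof}

\subsection{Proof of Theorem \ref{thm:list}}

By Theorem \ref{thm:group} (i) and \eqref{eq:kappa}, the theorem follows from the next proposition, which also allows $(q,\chi)=(0,1)$.

\begin{prop}\label{prop:A}
Let $G\neq0$, $q\geq0$, $\chi\geq1$. An elliptic surface with invariants $q,\chi,s$ and with $A(S)\cong G$ exists if and only if conditions {\rm(a), (b), (c)} of Theorem \ref{thm:list} hold. It can then be chosen algebraic.
\end{prop}

We need the following case of the Hurwitz existence problem.

\begin{fact}[{\cite[Propositions 3.3 and 5.2]{EKS84}}]\label{fact:EKS}
Let $X$ be a curve of genus $g$, and let $d\geq2$, $q\geq0$. Assign partitions of $d$ to finitely many points of $X$, with total ramification $2q-2-d(2g-2)$. If $g\geq1$, or if one of the partitions is $(d)$, then there is a connected covering of $X$ of degree $d$ and genus $q$ with exactly this branching.
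\end{fact}

\begin{proof}[Proof of Proposition \ref{prop:A}]
Suppose that $A(S)=G$. Then $J$ is semistable, so $j\colon B\to\PP^1$ has degree $12\chi$. Hence $\beta_G$ has degree $d$, and its ramification divisor has degree $R$. This gives (a) and (b). If $\beta_G(v)$ is an essential cusp, then $\rho_v(G)\neq0$ by \eqref{eq:rho}, so $m_v>1$. The number of such points $v$ is at least $c$ and at least $dc-R$, which gives (c).

Conversely, assume (a), (b), (c). We first construct a covering $\beta\colon B\to X_G$ of degree $d$ and genus $q$, with exactly $s_0:=\max(c,dc-R)$ points above the essential cusps. For $d=1$ take the identity. For $d\geq2$, distribute ramification of total amount $\min(R,c(d-1))$ over the essential cusps, and put the rest in simple branch points elsewhere. If $g=0$, then $R\geq2(d-1)$, so we may let one essential cusp be totally ramified. Fact \ref{fact:EKS} now provides $\beta$.

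Next we need a semistable $J\to B$ with $G\subset T$ and $\beta_G=\beta$. For $|G|\geq5$ we pull back the modular surface. For $|G|\le4$ we use the following families, where $a\in H^0(L^{i})$ and $b\in H^0(L^{i\ell})$ for a line bundle $L$ of degree $\chi$.
\[
\begin{array}{c||c|c|c|c}
G & \text{equation} & \text{discriminant} & (i,\ell) & \text{essential cusps}\\ \hline
\ZZ/2 & y^2=x(x^2+ax+b) & b^2(a^2-4b) & (2,2) & \infty\\
\ZZ/3 & y^2+axy+by=x^3 & b^3(a^3-27b) & (1,3) & \infty\\
\ZZ/4 & y^2+axy+aby=x^3+bx^2 & a^2b^4(a^2-16b) & (1,2) & 0,\infty\\
(\ZZ/2)^2 & y^2=x(x-a)(x-b) & a^2b^2(a-b)^2 & (2,1) & 0,1,\infty
\end{array}
\]
If $a$ and $b$ have no common zero, the surface is semistable, and $\beta_G=a^\ell/b$ in a suitable coordinate on $X_G=\PP^1$. Note that $d=i\ell\chi$.

We can arrange that $\beta^*(0)=\ell D$ for a divisor $D$. For $(\ZZ/2)^2$ there is nothing to do. For $\ZZ/4$, the construction above makes $0$ totally ramified, and $d$ is even. For $\ZZ/2$ and $\ZZ/3$, ramification of amount $R-(d-1)\geq d-1$ is left over, so we may prescribe the partition $(\ell,\dots,\ell)$ over $0$. Now $\deg D=i\chi$. Choose $L$ with $L^i\cong\sO_B(D)$, let $a$ have divisor $D$, and put $b=a^\ell/\beta$.

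In all cases $\chi(J)=d\nu/12=\chi$. By Fact \ref{fact:OS} there is an algebraic torsor $S$ with the multiplicities of Lemma \ref{lem:cut}, which account for $s_0$ multiple fibres, and with $s-s_0$ multiple fibres of smooth support. Then $A(S)=G$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bounds}}

For $n\le4$ the inequalities are immediate, using $s\geq c$ for the last one. Let $n=MN\geq5$. We have $MN^2\geq n^{3/2}$ and $\prod_{p\mid N}(1-p^{-2})>6/\pi^2$. Moreover
\[
1+a\,\frac{p-1}{p+1}\le\Bigl(\frac{2p}{p+1}\Bigr)^a\le p^{a/2}.
\]
So \eqref{eq:nu} yields
\[
\frac{\nu}{12}>\frac{n^{3/2}}{4\pi^2},\qquad h\le\frac{\nu}{N}\sqrt{N/M}=\frac{\nu}{\sqrt n}.
\]
By Theorem \ref{thm:list}, we have $\chi\geq\nu/12$ and $q\geq g$. With \eqref{eq:invariants} and \eqref{eq:gc}, this gives
\[
q-1\geq\frac\nu{12}\Bigl(1-\frac6{\sqrt n}\Bigr),\qquad
p_g\geq\frac\nu{12}\Bigl(2-\frac6{\sqrt n}\Bigr),\qquad
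P_2\geq\frac\nu{12}\Bigl(5-\frac{18}{\sqrt n}\Bigr).
\]
The bounds in terms of $\chi,q,p_g,P_2$ follow, since they are trivial whenever the corresponding bracket is not positive. If $q=0$, then $g=0$, so $n<36$. Formula \eqref{eq:gc} gives $g\geq1$ for all groups of order $26,\dots,35$, so $n\le25$, in agreement with \cite{CP80}. The group $(\ZZ/5)^2$ has $g=0$ and occurs with $(q,\chi,s)=(0,5,12)$.

If $M>1$, then $s\geq c=h\geq\nu/N>3n/\pi^2$. If $M=1$, then every character of $G$ has the form $\langle\delta,\cdot\rangle$ with $\delta$ primitive, and a cusp determines this character up to sign. Hence $c\geq(n-1)/2$, and $n\le2s+1\le3s<\pi^2s/3$.

For the sharpness, apply Theorem \ref{thm:list} to $G=(\ZZ/N)^2$ with $d=1$ and $s=c$, where $N=k!$ and $k\to\infty$. Then $\chi\sim q\sim N^3/4\pi^2$ and $s\sim3N^2/\pi^2$. Hence $p_g\sim2\chi$ and $P_2\sim5\chi$. \qed

\section{Rational Jacobians with two singular fibres}\label{s:special}

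In this section $S$ is properly elliptic with $p_g=0$, and $J$ has at most two singular fibres. By \eqref{eq:V} there are exactly two, both additive, and we place them over $0$ and $\infty$. The $j$-invariant has no poles, so it is constant. Over $\CC^*$ we can therefore write
\[
J=(\CC^*\times E)/\mu_r,\qquad \zeta(u,z)=(\zeta u,\zeta z),\qquad t=u^r,
\]
with $E$ an elliptic curve. The possibilities are as follows, in the notation of \cite{MP86}.
\[
\begin{array}{c||c|c|c|c}
r & 2 & 3 & 4 & 6\\ \hline
J & X_{11} & X_{44} & X_{33} & X_{22}\\
\text{singular fibres} & \I_0^*,\I_0^* & \IV,\IV^* & \III,\III^* & \II,\II^*\\
\MW(J)=E^{\mu_r} & (\ZZ/2)^2 & \ZZ/3 & \ZZ/2 & 0
\end{array}
\]

The group $\CC^*$ acts faithfully on $J$ by $\lambda[u,z]=[\lambda u,z]$, and $\Aut_\QQ(J)=\CC^*$ (cf.\ \cite{DM22}). Indeed, a numerically trivial automorphism preserves every section and both singular fibres. Modulo $\CC^*$, it is thus an automorphism of $E$ fixing $E^{\mu_r}$ pointwise. Such an automorphism lies in $\mu_r$, and so it acts on $J$ as an element of $\CC^*$. Since $A(S)=0$, Lemma \ref{lem:sequence} identifies $\Aut_\QQ(S)$ with a finite subgroup of $\CC^*$.

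Write the local invariant of $S$ at $t=u^r$ as $[u,\xi(u)]$. By Fact \ref{fact:OS}, the torsors under $J$ correspond bijectively to the finitely supported functions
\[
\xi\colon\CC^*\to E_\tor\quad\text{with}\quad \xi(\zeta u)=\zeta\,\xi(u)\quad(\zeta\in\mu_r).
\]
The support of $\xi$ consists of $rs$ points.

\subsection{The obstruction to a numerically trivial lift}

\begin{thm}\label{thm:special}
We have $\mu_n\subset\Aut_\QQ(S)$ if and only if
\[
\xi(\lambda u)=\xi(u)\ \text{ for all }\lambda\in\mu_n,\ u\in\CC^*,\qquad\text{and}\qquad\sum_{u\in\CC^*/\mu_n}\xi(u)=0 .
\]
\end{thm}

\begin{proof}
Let $\lambda=e^{2\pi i/n}$. It is the linear part of an automorphism $\psi$ of $S$ exactly when it fixes the class of the torsor. By Fact \ref{fact:OS} this is the first condition, which we now assume. The possible lifts are then the maps $t_P\psi$ with $P\in E^{\mu_r}$, and they have finite order. As $V=0$, we have to decide whether one of them preserves the components of the fibres over $0$ and $\infty$.

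Choose a divisor $D$ on $S$ of degree $k>0$ on the fibres. Let $\sT$ be the set of points $x$ of smooth non-multiple fibres $F$ such that $kx-D|_F$ is torsion in $\Pic^0(F)$. Since $\MW(J)$ is finite, $\sT$ does not depend on $D$, so $\psi$ preserves it. We regard $\sT$ as a disjoint union of algebraic curves which are \'etale over the set of regular values of $f$. The torsion points of $J$ act simply transitively on its fibres. The torsor $S$ is induced from $\sT$, so the monodromy of $\sT$ around a multiple fibre is the translation by the local invariant.

Pulling back by $t=u^r$, we obtain a principal $E_\tor$-covering $\sT'$ of the complement of the support of $\xi$ in $\CC^*$, with monodromy $\xi(u)$ around $u$. The map $\psi'(u,x)=(\lambda u,\psi(x))$ is an automorphism of $\sT'$ commuting with $E_\tor$.

The monodromy of $\sT$ around $t=0$ is an affine map of $E_\tor$ whose linear part is a primitive $r$-th root of unity. It therefore has order $r$, and it has a fixed point. The first property shows that $\sT'$ extends over $u=0$. The fixed point gives a local section of $S$, which we use to identify $S$ with $J$ near $t=0$. Then $\sT$ becomes the set of torsion points. So near this fibre
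\[
\psi=t_{a_0}\circ\lambda\qquad\text{for some }a_0\in E^{\mu_r}.
\]
Consequently $\psi'$ acts on the fibre $\sT'_0$ as the translation by $a_0$, and $\psi$ preserves the components over $0$ if and only if $a_0=0$. The same discussion at $\infty$ produces an element $a_\infty\in E^{\mu_r}$.

Replacing $\psi$ by $t_P\psi$ adds $P$ to both $a_0$ and $a_\infty$. Hence a numerically trivial lift exists if and only if $a_0=a_\infty$.

Let $\ell$ be a ray from $0$ to $\infty$ in the $u$-plane which avoids the support of $\xi$. Let $\Pi_\ell\colon\sT'_0\to\sT'_\infty$ be the transport along it. From $\psi'\circ\Pi_\ell=\Pi_{\lambda\ell}\circ\psi'$ we get
\[
\Pi_{\lambda\ell}-\Pi_\ell=a_\infty-a_0 .
\]
Up to sign, the left hand side is the sum of the monodromies $\xi(u)$ in the sector between $\ell$ and $\lambda\ell$. This sector is a fundamental domain for $\mu_n$, and the theorem follows.
\end{proof}

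Note that the sum in Theorem \ref{thm:special} lies in $E^{\mu_r}$. For $r=6$ it thus vanishes automatically.

\subsection{The possible orders}

\begin{cor}\label{cor:necessary}
Let $\Aut_\QQ(S)=\mu_n$. Then $n\mid2s$ or $n\mid3s$. If $n=3s$, then $r=6$ and $s$ is odd.
\end{cor}

\begin{proof}
The support of $\xi$ is a union of $rs/n$ orbits of $\mu_n$, and the values of $\xi$ are fixed by $\mu_n\cap\mu_r$. In particular $n\mid rs$, which settles $r=2$. The number of orbits is not $1$, since otherwise the sum in Theorem \ref{thm:special} would have a single nonzero term. This settles $r=3$.

Let $r=4$. If $4\nmid n$, then $n\mid2s$. If $4\mid n$, then $\xi$ takes values in $E^{\mu_4}\cong\ZZ/2$. The number $4s/n$ of orbits must then be even, so again $n\mid2s$.

Let $r=6$. Since $E^{\mu_6}=0$, we have $6\nmid n$. So either $3\nmid n$ and $n\mid2s$, or $n$ is odd and $n\mid3s$.
\end{proof}

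\begin{cor}\label{cor:existence}
Let $(n,s)$ be as in {\rm(a)} or {\rm(b)} of Theorem \ref{thm:list0}, and different from $(2,2)$ and $(4,2)$. Then there is an isotrivial properly elliptic surface with $p_g=q=0$, with $s$ multiple fibres and with $\Aut_\QQ(S)=\mu_n$.
\end{cor}

\begin{proof}
Given $r$ with $n\mid rs$, put $k=s\gcd(n,r)/n$. Choose $u_1,\dots,u_k\in\CC^*$ with distinct absolute values, and nonzero points $z_1,\dots,z_k\in E_\tor$ fixed by $\mu_n\cap\mu_r$. Put $\xi(\lambda\zeta u_i)=\zeta z_i$ for $\lambda\in\mu_n$, $\zeta\in\mu_r$, and $\xi=0$ elsewhere. The corresponding surface has $s$ multiple fibres, and the stabilizer of $\xi$ in $\CC^*$ lies between $\mu_n$ and $\mu_{\lcm(n,r)}$. One of the following four cases applies.

(1) \emph{$n$ is odd and $n\mid3s$.} Take $r=6$. If $3\mid n$, take $z_i\in E^{\mu_3}$; otherwise take $z_i$ of order $5$. The stabilizer of $z_i$ in $\mu_6$ is exactly $\mu_n\cap\mu_6$, so that of $\xi$ is $\mu_n$.

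(2) \emph{$3\mid n$, $n\mid3s$ and $n<3s$.} Take $r=3$. As $k\geq2$, we can choose nonzero $z_i\in E^{\mu_3}\cong\ZZ/3$ with sum $0$.

(3) \emph{$2\mid n$, $n\mid2s$ and $n<2s$.} Take $r=2$. As $k\geq2$, we can choose nonzero $z_i\in E^{\mu_2}\cong(\ZZ/2)^2$ with sum $0$.

(4) \emph{$n=2s$} (compare the examples in \cite[Section 8]{CLS24}). Here we take $r=4$ and define $\xi$ differently: it equals the nonzero point of $E^{\mu_4}$ on $\mu_{4s}$, and vanishes elsewhere. Its stabilizer is $\mu_{4s}$. The sum in Theorem \ref{thm:special} vanishes for $\mu_{2s}$, but not for $\mu_{4s}$.

By \eqref{eq:kappa} the surface is properly elliptic, unless $s=2$ in case (3) or (4). These are the two excluded pairs. Theorem \ref{thm:special} now gives $\Aut_\QQ(S)=\mu_n$.
\end{proof}

\section{The other rational Jacobians}\label{s:other}

The groups $\Aut_\QQ(J)$ of rational elliptic surfaces were classified by Dolgachev and Martin \cite{DM22}. We derive the part that we need in the first two steps of the next proof. The proposition determines the possible groups, which suffices for the classification. We do not give a formula for each individual surface in these few families.

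\begin{prop}\label{prop:other}
Let $S$ be properly elliptic with $p_g=0$. Suppose that $J$ has at least three singular fibres and that $G:=\Aut_\QQ(S)$ is larger than $A(S)$. Then $G$ is cyclic, and either $|G|\le4$, or $|G|=9$ and $s\equiv2\pmod3$. If $J$ is semistable, then it has a fibre of type $\I_8$ or $\I_9$.
\end{prop}

\begin{proof}
Let $H\neq1$ be the image of $G$ in $\Aut_\QQ(J)$. Recall that $G\cong H$ if there is an additive fibre. Suppose that $\sigma\in H$ acts nontrivially on $B=\PP^1$, with fixed points $0$ and $\infty$. The Lefschetz formula, applied to $J$ and to the two invariant fibres, gives
\begin{equation}\label{eq:Lef}
12=\sum_{v=0,\infty}\bigl(e(J_v)+\tau_v(\sigma)\bigr),\qquad \tau_v(\sigma):=\tr\bigl(1-\sigma^*\mid H^1(J_v,\QQ)\bigr).
\end{equation}
For an additive fibre, $\tau_v=0$. For a multiplicative fibre, $\tau_v=0$ unless $\sigma$ reverses the cycle, in which case $\tau_v=2$ and the type is $\I_1$ or $\I_2$. For a smooth fibre, $\tau_v=0,4,3,2,1$ according as $\sigma$ acts on it with order $1,2,3,4,6$.

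\medskip
\emph{Step 1: $H$ does not act faithfully on $B$.} A nontrivial element $\sigma$ of the kernel acts on the fibres by a root of unity different from $1$. So $\sigma-1$ is invertible on $\sH$, and hence on $V$. This forces $V=0$, that is, $2n_a+n_m=4$. As there are at least three singular fibres, $n_m>0$. So $j$ is not constant, and the kernel is $\{\pm1\}$.

Since $-1$ preserves all components, the multiplicative fibres have type $\I_1$ or $\I_2$. From $e(J)=12$ we get $n_a=1$ and $n_m=2$. The group $H/\{\pm1\}$ permutes these three fibres faithfully and fixes the additive one. Hence $|H|\le4$.

If $H$ were not cyclic, some involution would exchange the two multiplicative fibres. These would then have type $\I_1$. The invariant fibres would be an additive one with Euler number $10$ and a smooth one with $\tau_v\in\{0,4\}$, contradicting \eqref{eq:Lef}. So $G\cong H$ is cyclic of order at most $4$.

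\medskip
\emph{Step 2: $H$ acts faithfully on $B$.} Choose $1\neq\sigma\in H$. One summand in \eqref{eq:Lef}, say that at $\infty$, is at least $6$. Irreducible fibres and fibres of type $\I_2$ contribute at most $4$. So $J_\infty$ is reducible and not of type $\I_2$. It follows that $H$ fixes $\infty$. Hence $H$ is cyclic and also fixes $0$, and $\tau_\infty$ vanishes on $H$. For all $\sigma\neq1$ in $H$ we obtain
\[
\tau_0(\sigma)=12-e(J_0)-e(J_\infty),
\]
which is positive because there is a third singular fibre.

If $J_0$ is smooth, then $H$ acts faithfully on it, and all nontrivial elements have the same order. Otherwise $|H|=2$ and $J_0$ has type $\I_1$ or $\I_2$. Type $\I_1$ is impossible, since the $H$-invariant function $j$ has even order at $0$. This leaves three cases:
\[
\begin{array}{c||c|c|c}
 & \text{(A)} & \text{(B)} & \text{(C)}\\ \hline
|H| & 2 & 2 & 3\\
J_0 & \text{smooth} & \I_2 & \text{smooth}\\
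e(J_\infty) & 8 & 8 & 9
\end{array}
\]
If there is an additive fibre, we are done. From now on $J$ is semistable. Then $J_\infty$ has type $\I_8$ or $\I_9$. The singular fibres away from $0$ and $\infty$ have type $\I_1$, since $H$ moves them. By \eqref{eq:height}, the map $\rho_\infty$ is injective on $T$. The same formula gives $|T|\le2$ in case (A), and $|T|\le3$ in case (C).

\medskip
\emph{Step 3: $G$ is cyclic.} Form the covering $S'$ of Subsection \ref{ss:local} at $\infty$, using a coordinate in which $G$ acts linearly. Each $\psi\in G$ acts trivially on the dual graph of the fibre of $S$. So exactly one of its lifts to $S'$ preserves all components of the central fibre. These lifts define an action of $G$ on $S'$. Let $\eta\colon G\to\CC^*$ be the character by which it acts on the coordinate $u$.

If $\eta(\psi)=1$, then $\psi$ acts trivially on $B$, so $\psi=t_P$ for some $P\in T$. Its distinguished lift is then the translation by $P$ on $S'$. As in Lemma \ref{lem:transl}, this rotates the cycle $\I_{mk}$ by $mi$ steps, where $i=\rho_\infty(P)\in\ZZ/k$. Hence $\rho_\infty(P)=0$, and $P=0$. Thus $\eta$ is injective.

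\medskip
\emph{Step 4: the order of $G$.} Let $\psi$ generate $G$. In case (A) we have $|G|\le|T|\cdot|H|\le4$.

In case (B), $\psi$ acts by $-1$ on $\sH_0$ and preserves both components of the fibre of $S$ over $0$. So it exchanges the two nodes. An automorphism of $\PP^1$ exchanging two points is an involution, so $\psi^2$ is the identity on both components. Its differential at a node is then trivial, and since it has finite order, $\psi^2=1$.

In case (C), $|G|$ is $3$ or $9$. Suppose that $|G|=9$, so that $\psi^3=t_P$ with $0\neq P\in A(S)$. Since $\rho_\infty(P)\neq0$, the fibre over $\infty$ is multiple. If the fibre over $0$ were not multiple, $\psi$ would act on this elliptic curve with linear part of order $3$. Then $\psi^3$ would be the identity on it, whereas $t_P$ is not. So this fibre is multiple too. The other multiple fibres form orbits of length $3$, hence $s\equiv2\pmod3$.
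\end{proof}

\begin{prop}\label{prop:nine}
For every positive integer $s\equiv2\pmod3$ there is a non-isotrivial properly elliptic surface with $p_g=q=0$, with $s$ multiple fibres and with $\Aut_\QQ(S)\cong\ZZ/9$.
\end{prop}

\begin{proof}
Let $J$ be the rational elliptic surface
\[
y^2+txy+y=x^3 .
\]
It has a fibre $\I_9$ at $\infty$ and fibres $\I_1$ at $t^3=27$. The section $P=(0,0)$ has order $3$, and $\rho_\infty(P)=\pm3\in\ZZ/9$. Let $\zeta$ be a primitive ninth root of unity and $\omega=\zeta^3$. The automorphism $(t,x,y)\mapsto(\omega t,\omega^2x,y)$ of $J$ preserves $P$ and the zero section.

Write $s=3k+2$. Let $Q$ be a polynomial of degree $k$ with simple roots different from $0$ and $27$. The cyclic triple covering $C\to\PP^1$ defined by $u^3=t\,Q(t^3)$ has $s$ branch points, including $0$ and $\infty$. Let $Y$ be the relatively minimal model of $J\times_{\PP^1}C$. Its only reducible fibre has type $\I_{27}$. The automorphism
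\[
\theta(t,u,x,y)=(\omega t,\zeta u,\omega^2x,y)
\]
of $Y$ has order $9$ and commutes with $t_P$, and $\theta^3$ generates the deck group. Since $\theta$ preserves the zero section and has odd order, it preserves every component of $\I_{27}$.

The automorphism $\theta^3t_P$ has order $3$. It rotates $\I_{27}$ by $\pm9$ steps, and acts by nontrivial translations on the other invariant fibres. So it acts freely. The quotient $S=Y/\langle\theta^3t_P\rangle$ is a torsor under $J$ with $s$ triple fibres, and it is properly elliptic by \eqref{eq:kappa}.

The map $\theta$ descends to an automorphism of $S$ whose cube is $t_P^{-1}$, so it has order $9$. It preserves the components of the reducible fibre, and $V=0$ by \eqref{eq:V}. It is therefore numerically trivial by Lemma \ref{lem:crit}. By Proposition \ref{prop:other}, it generates $\Aut_\QQ(S)$.
\end{proof}

\begin{remark}
The quotient construction is that of \cite[Section 6]{CLS24}, and for $s=2$ the surface is a special member of the family in \cite[Section 10]{CLS24}. The additional automorphism comes from a numerically trivial automorphism of the semistable surface $J$. This possibility is missed in the proof of \cite[Proposition 5.1]{CLS24}.
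\end{remark}

\section{Geometric genus zero -- Proof of Theorems \ref{thm:list0}, \ref{thm:bounds0}}\label{s:zero}

Apply Proposition \ref{prop:A} with $(q,\chi)=(0,1)$. Condition (a) says that $\nu\mid12$. By \eqref{eq:nu} and the table following it, this leaves eight nontrivial groups. All have $g=0$, so $R=2d-2$, and (b) holds. Condition (c) gives the last row below.
\begin{equation}\label{eq:table}
\begin{array}{c||c|c|c|c|c|c|c|c}
A(S) & \ZZ/2 & \ZZ/3 & \ZZ/4 & \ZZ/5 & \ZZ/6 & (\ZZ/2)^2 & \ZZ/2\oplus\ZZ/4 & (\ZZ/3)^2\\ \hline
d & 4&3&2&1&1&2&1&1\\
c & 1&1&2&2&3&3&4&4\\
s\geq & 1&1&2&2&3&4&4&4
\end{array}
\end{equation}

\subsection{Proof of Theorem \ref{thm:list0}}

The list contains the cyclic groups of order at most $4$ for every $s$. Its necessity follows from Corollary \ref{cor:necessary} if $J$ has two singular fibres. Otherwise it follows from \eqref{eq:table} if $\Aut_\QQ(S)=A(S)$, and from Proposition \ref{prop:other} if not.

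We turn to existence. Case (c) is Proposition \ref{prop:nine}. In case (d), Proposition \ref{prop:A} gives a surface with $s$ multiple fibres and $A(S)\cong G$. If $s=2$, its multiplicities are $(4,2)$ or $(5,5)$, so it is always properly elliptic by \eqref{eq:kappa}. In the situation of Proposition \ref{prop:other}, the proper subgroup $A(S)$ has order at most $3$. As $|G|\geq4$, we conclude that $\Aut_\QQ(S)=A(S)$.

Cases (a) and (b) are covered by Corollary \ref{cor:existence}, except for $\ZZ/4$ and $\ZZ/2$ with $s=2$. The former is contained in (d). For the latter, let $J$ be the modular surface with $T=\ZZ/6$. Its singular fibres are $\I_6,\I_3,\I_2,\I_1$, and each $\rho_v$ is surjective. Take a torsor whose only multiple fibres are ${}_2\I_6$ and ${}_4\I_2$. It is properly elliptic and has $A(S)=\ZZ/2$. By the last assertion of Proposition \ref{prop:other}, $\Aut_\QQ(S)=A(S)$. \qed

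\subsection{Proof of Theorem \ref{thm:bounds0}}

Part (i) is read off from Theorem \ref{thm:list0}. For $s=2$ and $s=4$, the order $9$ is attained by $\ZZ/9$ and by $(\ZZ/3)^2$ respectively.

If $J$ has two singular fibres, (ii) and (iii) follow from Corollary \ref{cor:necessary}. Suppose that it has more. If $f$ is isotrivial, there is an additive fibre, so $A(S)=0$. Steps 1 and 2 in the proof of Proposition \ref{prop:other} then give $|\Aut_\QQ(S)|\le4\le2s$, which proves (ii). For (iii), table \eqref{eq:table} and Proposition \ref{prop:other} show that the order is at most $9$. They also exclude the order $6$ for $s=2$ and the order $9$ for $s=3$. Hence the order $3s$ does not occur. \qed

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Cai09]{Cai09} J.-X.~Cai, \emph{Automorphisms of elliptic surfaces, inducing the identity in cohomology}, J. Algebra 322 (2009), 4228--4246.

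\bibitem[CLS24]{CLS24} F.~Catanese, W.~Liu, M.~Sch\"utt, \emph{On the numerically and cohomologically trivial automorphisms of elliptic surfaces II: $\chi(S)>0$}, arXiv:2412.17033.

\bibitem[CS26]{CS26} F.~Catanese, M.~Sch\"utt, \emph{Numerically trivial automorphisms of elliptic surfaces III: the non-algebraic case}, arXiv:2607.19882.

\bibitem[CD89]{CD89} F.~Cossec, I.~Dolgachev, \emph{Enriques surfaces I}, Progr. Math. 76, Birkh\"auser, 1989.

\bibitem[CP80]{CP80} D.~Cox, W.~Parry, \emph{Torsion in elliptic curves over $k(t)$}, Compositio Math. 41 (1980), 337--354.

\bibitem[DM22]{DM22} I.~Dolgachev, G.~Martin, \emph{Automorphism groups of rational elliptic and quasi-elliptic surfaces in all characteristics}, Adv. Math. 400 (2022); arXiv:2101.05246.

\bibitem[EKS84]{EKS84} A.~Edmonds, R.~Kulkarni, R.~Stong, \emph{Realizability of branched coverings of surfaces}, Trans. Amer. Math. Soc. 282 (1984), 773--790.

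\bibitem[FM94]{FM94} R.~Friedman, J.~Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.

\bibitem[Fuj78]{Fuj78} A.~Fujiki, \emph{On automorphism groups of compact K\"ahler manifolds}, Invent. Math. 44 (1978), 225--258.

\bibitem[HS88]{HS88} M.~Hindry, J.~Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. 93 (1988), 419--450.

\bibitem[Lie78]{Lie78} D.~Lieberman, \emph{Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, Lecture Notes in Math. 670, Springer, 1978, 140--186.

\bibitem[MP86]{MP86} R.~Miranda, U.~Persson, \emph{On extremal rational elliptic surfaces}, Math. Z. 193 (1986), 537--558.

\bibitem[MP89]{MP89} R.~Miranda, U.~Persson, \emph{Torsion groups of elliptic surfaces}, Compositio Math. 72 (1989), 249--267.

\bibitem[Ogg62]{Ogg62} A.~Ogg, \emph{Cohomology of abelian varieties over function fields}, Ann. of Math. 76 (1962), 185--212.

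\bibitem[Pe80]{Pe80} C.~Peters, \emph{On automorphisms of compact K\"ahler surfaces}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980, 249--267.

\bibitem[SS19]{SS19} M.~Sch\"utt, T.~Shioda, \emph{Mordell--Weil lattices}, Springer, 2019.

\bibitem[Sha61]{Sha61} I.~Shafarevich, \emph{Principal homogeneous spaces defined over a function field}, Trudy Mat. Inst. Steklov. 64 (1961), 316--346.

\bibitem[Shi72]{Shi72} T.~Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan 24 (1972), 20--59.

\end{thebibliography}

\end{document}
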